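# The Sample Complexity of Instrumental Variable Bounds: Dimension-Free Inference and the Exponential Cost of Sharpness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much data is needed to learn nonparametric instrumental variable (IV) bounds when the instrument, treatment and outcome have $Q$, $K$ and $M$ levels. With $n$ observations per arm, we show that sampling error is no worse than allowing the instrument a mean absolute direct effect of order $\sqrt{(\log Q)/n}$. This rate is minimax optimal, does not involve $K$ or $M$, and also holds for bounded continuous outcomes. It yields finite-sample confidence sets and a rate-optimal falsification test. Recovering the sharp bounds themselves is far more expensive. When $K\le Q\le KM$ and $Q\gtrsim\log M$, locating the sharp bounds on an average treatment effect to within $0.1$ takes $Q^{\Theta(QKM)}$ observations in the worst case, even if the effect is point identified. The cost can be doubly exponential in $Q$ for a binary treatment, and in $K$ for a binary outcome.

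## 1 Introduction

This paper asks how many observations are needed to learn what an instrumental variable reveals about a treatment effect.

Let $Z$ be an instrument for the effect of a treatment $X$ on an outcome $Y$. Thus $Z$ is independent of the potential outcomes and acts on $Y$ only through $X$. These assumptions confine the average treatment effect (ATE) to an interval determined by $P(X,Y\mid Z)$. Song, Guo, Chan and Richardson (2024) characterize this interval for all categorical variables. They also give a confidence interval that converges to it at rate $n^{-1/2}$ when the numbers of levels are fixed, and they ask for less conservative intervals. We study how well any method can do, and how the answer depends on the numbers of levels.

### 1.1 Motivating example: randomly assigned caseworkers

Suppose that clients are randomly assigned to 101 caseworkers, who choose between two treatments. The outcome $Y(x_2)$ is binary. The outcome $Y(x_1)$ takes 100 values, which we name $a_e,b_{e,1},\dots,b_{e,4}$ for $e=0,\dots,19$. Each value with index $e$ has probability $4^e\epsilon$, where $\epsilon=0.6/(4^{20}-1)<6\times10^{-13}$.

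Each caseworker has a set $R$ and gives treatment 2 exactly when $Y(x_1)\in R$. The sets are $\emptyset$, $\{a_0\}$, the pairs $\{a_e,b_{e,i}\}$, and the sets $\{b_{e,1},\dots,b_{e,4},a_{e+1}\}$ for $e\le18$.

The observed distribution point identifies the ATE. The arm $R=\emptyset$ gives the law of $Y(x_1)$, and comparison with this arm reveals every other set $R$. The success probabilities among the treated then form a triangular system for the joint law of $Y(x_1)$ and $Y(x_2)$.

Now compare two populations. In the first, $Y(x_2)=1$ exactly on the $a$-values. In the second, $Y(x_2)=1$ exactly on the $b$-values. Their ATEs differ by $0.6$. Yet their observed distributions differ only in the arm $\{a_0\}$, and only by $\epsilon$. Telling them apart reliably takes more than $10^{12}$ observations.

### 1.2 Contribution of the paper

We first determine what can be learned at moderate sample sizes. Compute the bounds from the empirical distribution, but allow the instrument a mean absolute direct effect of $\delta_n\asymp\sqrt{(\log Q)/n}$. With high probability, the result contains the sharp population bounds and lies within the population bounds that allow a direct effect of $2\delta_n$. No method achieves this with $\delta_n$ of smaller order. The guarantee needs no margin, smoothness or positivity condition. It holds even when $K\gg n$, so that the observed distribution itself cannot be estimated.

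We then determine the cost of sharpness. For $K\le Q\le KM$ and $Q\gtrsim\log M$, we construct two IV models with well separated, point identified ATEs whose observed distributions are $Q^{-cQKM}$ apart. Unlike the example above, they have no exponentially rare cells. A matching upper bound shows that this exponent has the right order, and that the same plug-in procedure attains it. For each fixed $K$ we also find the exponent for larger $Q$.

### 1.3 Related prior work

Nonparametric IV bounds were developed by Manski (1990), Balke and Pearl (1997) and Richardson and Robins (2014), among others. The closest work is Song et al. (2024). Their intervals project a Kullback–Leibler confidence region whose radius is of order $QKM/n$ in large samples.

Boushehrian et al. (2026) prove that closed-form sharp bounds need exponentially many terms. That result concerns the length of a formula. It does not imply a large sample size, since a maximum of many terms with bounded coefficients can still be easy to estimate.

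Hirano and Porter (2012) rule out regular estimation of nondifferentiable functionals in fixed dimension. Fang et al. (2023), Voronin (2025) and Budanova and Mbakop (2026) treat inference for general linear programs. The stability of such programs is governed by error bounds in the sense of Hoffman (1952). General systems with zero–one coefficients can be very badly conditioned (Håstad, 1994; Alon and Vũ, 1997; Deza et al., 2024). Our lower bound uses the Alon–Vũ matrices as a component. To our knowledge, the sample complexity of sharp IV bounds has not been determined before.

Ramsahai (2012) and Diegert et al. (2026) study relaxations of the IV assumptions for sensitivity analysis. Estimating an identified set by adding slack is a standard idea (Chernozhukov et al., 2007), as is the use of transport duality in incomplete models (Galichon and Henry, 2011). What is new here is that the required slack does not grow with $K$ or $M$.

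### 1.4 Outline

Section 2 sets up the problem and Section 3 states the results. Sections 4–6 give the main arguments, with the remaining details in the Supplementary Materials. Section 7 returns to the example and Section 8 concludes.

## 2 Notation, assumptions, and models

The instrument takes values in $[Q]=\{1,\dots,Q\}$ and the treatment in $[K]$, where $Q,K\ge2$. The outcome lies in a closed set $\mathcal Y\subseteq[0,1]$ that contains $0$ and $1$. The categorical case is $\mathcal Y_M=\{0,\frac1{M-1},\dots,1\}$. We write $\mu(g)=\int g\,d\mu$. The letters $c$ and $C$ denote positive universal constants that may change from line to line. The constants in $O(\cdot)$ and $\asymp$ are also universal.

A *table* $p=(p_z)_{z\in[Q]}$ lists the laws of $(X,Y)$ given $Z=z$. We observe $n$ independent draws from each $p_z$, independently across arms, and write $\hat p$ for the empirical table.

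Let $w$ be a law for the potential outcomes $A=(Y(x_1),\dots,Y(x_K))\in\mathcal Y^K$. Define

$$d(w,p_z)=\min E|Y-A_X|,$$

where the minimum is over couplings of $A\sim w$ and $(X,Y)\sim p_z$. This is the smallest mean absolute direct effect of the instrument that reconciles $w$ with arm $z$.

We say that $w$ is *compatible* with $p$ if $d(w,p_z)=0$ for all $z$. We call $p$ *valid* if some $w$ is compatible with it. The $Q$ couplings can be joined along $A$, so this is the usual IV model with random assignment and individual-level exclusion. In the categorical case, the other four formulations in Song et al. (2024) give the same compatible pairs, by their Theorem 1.

For $\delta\ge0$, let $\Theta^{ij}_\delta(p)$ be the set of laws of $(A_i,A_j)$ under those $w$ with $\max_z d(w,p_z)\le\delta$. For the ATE $\tau(w)=E_w(A_2-A_1)$, let

$$I_\delta(p)=\{\tau(w):\max_z d(w,p_z)\le\delta\}.$$

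The sharp identified interval is $I(p)=I_0(p)$. For finite $\mathcal Y$, the endpoints of $I_\delta(p)$ are values of linear programs.

## 3 Main results

We begin with the dimension-free guarantee.

**Theorem 1.** *There is a universal constant $C$ with the following property. Let $p$ be any table, valid or not, let $\alpha\in(0,1)$, and put*

$$\delta_n=C\sqrt{\log(Q/\alpha)/n}.$$

*With probability at least $1-\alpha$, simultaneously for all treatments $i,j$ and all $\delta\ge0$,*

$$\Theta^{ij}_\delta(p)\subseteq\Theta^{ij}_{\delta+\delta_n}(\hat p)\subseteq\Theta^{ij}_{\delta+2\delta_n}(p).$$

The theorem covers every functional of a pair of potential outcomes, including ATEs, quantile effects and the fraction harmed. In particular,

$$I(p)\subseteq I_{\delta_n}(\hat p)\subseteq I_{2\delta_n}(p).\tag{1}$$

Rejecting the IV model when $I_{\delta_n}(\hat p)=\emptyset$ therefore gives a test of level $\alpha$. It has power at least $1-\alpha$ against every table that requires a direct effect larger than $2\delta_n$. Both guarantees are optimal in order.

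**Proposition 1.** *Let $\alpha\le1/4$ and $0<\delta\le1/6$. Suppose that one of the following exists:*

1. *a random set $\hat I$ such that, for every valid $p$, $I(p)\subseteq\hat I\subseteq I_\delta(p)$ with probability at least $1-\alpha$;*
2. *a level-$\alpha$ test of validity with power at least $1-\alpha$ whenever $I_\delta(p)=\emptyset$.*

*Then $\delta^2\ge\log(Q/\alpha)/(108n)$.*

**Remark 1.** The upper endpoint of $I_\delta(p)$ is concave in $\delta$, and the lower endpoint is convex. Hence, for valid $p$ and $\delta>0$, on the event of Theorem 1 the interval $I_{\delta+\delta_n}(\hat p)$ extends at most $4\delta_n/\delta$ beyond $I_\delta(p)$. Bounds that allow any fixed positive direct effect can thus be learned at a root-$n$ rate that is free of $K$ and $M$.

The case $\delta=0$ is very different. In the rest of this section, take $\mathcal Y=\mathcal Y_M$ and put

$$q=\min(Q,KM),\qquad N=qM\min(K,Q).$$

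When $K\le Q\le KM$, $N$ is the number $QKM$ of cells in the table.

**Theorem 2.** *If $Q\ge C\log M$ and $q\ge C$, there are valid tables $p^0,p^1$ with the following properties.*

1. *Each point identifies the ATE: $I(p^t)=\{\tau_t\}$, with $\tau_1-\tau_0\ge1/4$. If $K=2$, then $\tau_0=-\frac12+O(1/q)$ and $\tau_1=\frac12+O(1/q)$.*
2. *The tables differ in one arm only, and there by at most $q^{-cN}$ in total variation.*
3. *Every nonzero cell probability is at least $(QKM)^{-2}$.*

**Remark 2.** Let $K=2$ and $n\le0.01\,q^{cN}$. Under $p^0$, any interval with 95% coverage throughout the IV model contains both $\tau_0$ and $\tau_1$ with probability at least $0.89$. Its length is then at least $1-O(1/q)$, whereas Manski's bounds without any instrument have length $1$.

Let $n^*(Q,K,M)$ be the least $n$ for which some interval $\hat I$ satisfies

$$P\big(I(p)\subseteq\hat I\subseteq I(p)+[-0.1,0.1]\big)\ge0.95\qquad\text{for every valid }p.$$

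**Theorem 3.** *The sample complexity of the sharp bounds satisfies the following.*

1. *If $C\log M\le Q\le KM$, then $\log n^*\asymp QM\min(K,Q)\log Q$.*
2. *If $Q\ge2M$ and $M\ge C$, then, with $D=\min(QM,M^K)$,*
$$cD\log M\le\log n^*\le CK^2D\log M+\log\log Q.$$
3. *If $M=2$, $Q=2^K$ and $K\ge C$, then $c\,2^K\le\log n^*\le CK2^K$.*

*The interval $I_{\delta_n}(\hat p)$ attains each upper bound.*

For a binary treatment, large $Q$ and $M=\lfloor2^{cQ}\rfloor$, part 1 gives $n^*\ge\exp(2^{cQ})$.

## 4 Transport duality and proof of Theorem 1

A direct comparison of $\hat p_z$ with $p_z$ can cost $\sqrt{K/n}$. To avoid this, we resample each potential outcome with a small probability $\eta$. That costs at most $\eta$ in any one dual constraint. In return, it creates slack in the constraints that involve many treatments, and this slack absorbs their sampling error.

For a function $g$ on $[K]\times\mathcal Y$, write $g_*(a)=\min_x g(x,a_x)$. Let $\mathcal G$ be the class of such functions that take values in $[0,1]$ and are 1-Lipschitz in $y$.

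**Lemma 1.** *$d(w,\mu)=\sup_{g\in\mathcal G}\{w(g_*)-\mu(g)\}$.*

*Proof.* By Kantorovich duality, $d(w,\mu)$ is the supremum of $w(f)-\mu(g)$ over continuous pairs with $f(a)-g(x,y)\le|y-a_x|$. Every pair $(g_*,g)$ with $g\in\mathcal G$ is feasible.

Conversely, given a feasible pair, decrease $g$ to $\sup_a\{f(a)-|y-a_x|\}$ and then increase $f$ to $g_*$. The new $g$ is 1-Lipschitz in $y$ and lies between $\sup f-1$ and $\sup f$. After a shift by a constant it belongs to $\mathcal G$. ∎

Fix two *target* treatments $i,j$. The next lemma gives different arms different spare treatments. This idea also underlies the untestability results for continuous treatments (Pearl, 1995; Bonet, 2001; Gunsilius, 2021).

**Lemma 2.** *Let $g_1,\dots,g_Q$ be continuous on $[K]\times\mathcal Y$. There are constants $c_z$ such that the functions $\tilde g_z=\min(g_z,c_z)$ have two properties.*

1. *Each $\tilde g_z$ equals $c_z$ outside at most $Q+1$ treatments.*
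2. *Some measurable map $a\mapsto a'$ fixes the target coordinates and satisfies $(g_z)_*(a')\le(\tilde g_z)_*(a)$ for all $z$.*

*Proof.* If $K\le Q+1$, take $c_z=\max g_z$ and $a'=a$. Otherwise rank the treatments by $\min_y g_z(x,y)$, and let $c_z$ be the $(Q+2)$th smallest value. This gives property 1.

Given $a$, each arm with $(g_z)_*(a)\le c_z$ reserves a treatment that attains this minimum. Each remaining arm in turn reserves one of its $Q+2$ best treatments that is neither a target nor already reserved. Such a treatment exists because at most $Q+1$ are unavailable. We reset that coordinate of $a$ to a minimizer of $g_z(x,\cdot)$. ∎

Write $|\cdot|$ for the product of counting and Lebesgue measure on $[K]\times[0,1]$. Let $\mathcal G_Q$ consist of the functions $g:[K]\times[0,1]\to[0,c_g]$, with $c_g\le1$, that are 1-Lipschitz in $y$ and equal $c_g$ outside at most $Q+1$ treatments. For $\eta\in(0,1]$, define

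$$s_g(t)=|\{g\le t\}|,\qquad \theta_g(t)=\exp\{-\eta(s_g(t)-2)_+/2\},$$

$$D_\eta(\mu,\mu')=\sup_{g\in\mathcal G_Q}\int_0^{c_g}\{\theta_g(t)\,\mu(g>t)-\mu'(g>t)\}\,dt.\tag{2}$$

These quantities do not depend on the targets.

**Lemma 3.** *For any tables $p,p'$ and any $\delta\ge0$, we have $\Theta^{ij}_\delta(p)\subseteq\Theta^{ij}_{\delta'}(p')$, where $\delta'=\delta+\eta+\max_zD_\eta(p_z,p'_z)$.*

*Proof.* Suppose that $\max_zd(w,p_z)\le\delta$. Let $\mathcal W$ be the set of laws with the same target margin as $w$. It is convex and weakly compact. Since $g\mapsto g_*$ is concave, Lemma 1 and two applications of Sion's minimax theorem give

$$\min_{w'\in\mathcal W}\max_zd(w',p'_z)=\sup_{\pi}\ \sup_{g_1,\dots,g_Q\in\mathcal G}\ \min_{w'\in\mathcal W}\sum_z\pi_z\{w'((g_z)_*)-p'_z(g_z)\},\tag{3}$$

where $\pi$ ranges over probability vectors.

Define $w^\eta\in\mathcal W$ by drawing $A\sim w$ and resampling each non-target coordinate independently with probability $\eta$. To resample, draw a uniform point of $[0,1]$ and round it down or up to $\mathcal Y$, each with probability $1/2$.

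Fix $g_1,\dots,g_Q$ and apply Lemma 2. Let $w'$ be the image of $w^\eta$ under $a\mapsto a'$. Fix $z$ and let $g\in\mathcal G_Q$ be the linear interpolation of $\tilde g_z$. Then

$$w'((g_z)_*)-p'_z(g_z)\le w^\eta(g_*)-p'_z(g).$$

If $g_*(a)\le t$, then resampling leads to $g_*>t$ with probability at most $\eta$. For any $a$, resampling leads to $g_*>t$ with probability at most

$$\prod_{x\ne i,j}\Big(1-\frac\eta2\,|\{y:g(x,y)\le t\}|\Big)\le\theta_g(t),$$

because at least one of the two roundings does not increase $g$. Thus $w^\eta(g_*>t)\le\eta+\theta_g(t)\,w(g_*>t)$.

Put $\varphi(u)=\int_0^u\theta_g$. This function is increasing and 1-Lipschitz, so $\varphi\circ g$ restricts to a member of $\mathcal G$, and $(\varphi\circ g)_*=\varphi\circ g_*$. Integrating over $t$ and using Lemma 1,

$$w^\eta(g_*)\le\eta+w((\varphi\circ g)_*)\le\eta+\delta+p_z(\varphi\circ g).$$

Finally, $p_z(\varphi\circ g)-p'_z(g)\le D_\eta(p_z,p'_z)$. So (3) is at most $\delta'$. ∎

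It remains to bound (2). Let $\hat\mu$ be the empirical law of $n$ draws from $\mu$, and put $\nu=\hat\mu-\mu$. Let $\mathcal G(s,h)$ consist of the functions $g:[K]\times[0,1]\to[0,h]$ that are 1-Lipschitz in $y$ and satisfy $|\{g<h\}|\le s$. The next lemma bounds an offset empirical process, in the terminology of Liang et al. (2015). It is proved in Section S1.

**Lemma 4.** *For $s\ge1$ and $\varepsilon,\eta\in(0,1]$, the variable*

$$V(s,\varepsilon)=\sup_{0<h\le1}\ \sup_{g\in\mathcal G(s,h)}\big(|\nu(g)|-\varepsilon\mu(g)-\eta h\big)_+$$

*satisfies $EV(s,\varepsilon)\le C(s/\varepsilon+1/\eta)/n$.*

*Proof of Theorem 1.* Since $d\le1$, we may assume $n\ge\log Q$. Take $\eta=\sqrt{(\log Q)/n}$. Let $D$ be either $D_\eta(\mu,\hat\mu)$ or $D_\eta(\hat\mu,\mu)$. We claim that $ED\le C\eta$.

Fix $g\in\mathcal G_Q$ and put $s_k=2^{k+2}$. Split $[0,c_g)$ into the intervals

$$T_0=\{t:s_g(t)\le4\},\qquad T_k=\{t:s_k/2<s_g(t)\le s_k\}\quad(k\ge1).$$

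For $t<c_g$ we have $s_g(t)\le Q+1$, so only the $O(\log Q)$ indices with $s_k\le2(Q+1)$ occur. If $T_k$ has left endpoint $t_k$ and length $h_k>0$, then

$$g^{(k)}=\min\{(g-t_k)_+,h_k\}\in\mathcal G(s_k,h_k),\qquad\int_{T_k}\mu(g>t)\,dt=\mu(g^{(k)}),$$

and likewise for $\hat\mu$. We bound the contribution of each $T_k$ to (2).

- The contribution of $T_0$ is at most $|\nu(g^{(0)})|\le2\eta h_0+V(4,\eta)$.
- For $k\ge1$ we have $\theta_g\le e^{-\eta s_k/8}$ on $T_k$. If this bound is at most $\eta$, the contribution is at most $\eta h_k$.
- Otherwise put $\varepsilon_k=1-e^{-\eta s_k/8}$. For either choice of $D$, the contribution is at most $|\nu(g^{(k)})|-\varepsilon_k\mu(g^{(k)})\le\eta h_k+V(s_k,\varepsilon_k)$.

We have $s_k/\varepsilon_k\le s_k+8/\eta$. The $s_k$ in the last case grow geometrically, so their sum is at most

$$2\min\{2(Q+1),\ 8\eta^{-1}\log(1/\eta)\}\le C\eta^{-1}\log Q.$$

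Here we use the first term if $\eta^{-1}\ge Q$ and the second otherwise. Since $\sum_kh_k\le1$, Lemma 4 gives

$$ED\le2\eta+\frac{C\log Q}{\eta n}\le C\eta.$$

Changing one observation changes $D$ by at most $1/n$. By McDiarmid's inequality, with probability at least $1-\alpha$, all $2Q$ variables $D_\eta(p_z,\hat p_z)$ and $D_\eta(\hat p_z,p_z)$ are at most $C\eta+\sqrt{\log(2Q/\alpha)/(2n)}$. Now apply Lemma 3 in both directions. ∎

## 5 Anti-Hadamard matrices and proof of Theorem 2

We use the following published result.

**Theorem 4** (Alon and Vũ, 1997). *The largest possible absolute value of an entry of the inverse of an invertible $m\times m$ zero–one matrix is $m^{(1/2+o(1))m}$.*

Fix a large $m$ and an integer $1\le J\le2^m$. Take such a matrix $H$, and permute its rows and columns so that the entry of $H^{-1}$ of largest absolute value is in position $(1,1)$. Put $v=-H^{-1}e_1$ and $\lambda=v_1$. Then $|v_i|\le|\lambda|$ for all $i$, and $|\lambda|\ge m^{m/3}$.

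Let the treatment be binary. A joint law of $(A_1,A_2)$ is then a matrix, with a row for each value of $A_1$ and a column for each value of $A_2$. We will make each of $J$ columns multiply a perturbation by $\lambda$ and pass it to the next column. The same $O(m)$ arms serve all the columns, which produces the product $mJ$ in the exponent.

### 5.1 An ill-conditioned system of queries

The columns are $0,\dots,J+1$. The table below lists the rows and the columns in which each may be nonzero. Let $\Gamma$ be the set of these allowed positions.

| Rows | Allowed columns |
|---|---|
| link rows $\ell_j$, $0\le j\le J$ | $j,\ j+1$ |
| core rows $r_1,\dots,r_m$ and a balancing row $\beta$ | $0,\dots,J$ |
| output rows $o_1,o_2$ and $o_{e,i}$, for $e\in[3]$, $i\in[m]$ | $0,\ J+1$ |

Define a signed matrix $\Delta_0$ supported on $\Gamma$ by

$$\Delta_0(\ell_j,j)=-\lambda^j,\qquad\Delta_0(\ell_j,j+1)=\lambda^j,\qquad\Delta_0(r_i,j)=\lambda^{j-1}v_i\quad(j\in[J]),$$

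$$\Delta_0(o_{e,i},J+1)=-m^{e-1}\lambda^J,\qquad\Delta_0(o_e,J+1)=m^e\lambda^J,$$

where the link entries are defined for all $0\le j\le J$. Choose row $\beta$ so that columns $1,\dots,J$ sum to zero. Then choose the remaining entries of column $0$ so that every row sums to zero.

Put $\Delta=-\Delta_0/(m^3\lambda^J)$. Each row $o_{3,i}$ of $\Delta$ has $1/m$ in column $J+1$ and $-1/m$ in column $0$. The other output rows have total absolute mass $O(1/m)$. By summing a geometric series, the non-output rows have total absolute mass $O(1/m^2)$.

A *query* is a pair $(R,F)$ consisting of a set of rows and a set of columns. Its *answer* for a matrix $w$ is the list of sums $w(R,b)=\sum_{a\in R}w(a,b)$, for $b\in F$. We use the following $O(m)$ queries.

**(a) Zero queries.** Take $(\{r_1,\dots,r_m,\beta\},\{J+1\})$. Also, for all $u,\pi,\sigma\in\{0,1\}$ and each of the $\lceil\log_2(J+2)\rceil$ binary digits $k$, take

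$$R=\{\ell_i:i\equiv\pi,\ \mathrm{bit}_k(i+u)=\sigma\},\qquad F=\{j:j\equiv\pi+u,\ \mathrm{bit}_k(j)\ne\sigma\},$$

with congruences modulo 2. These last rectangles cover exactly the positions $(\ell_i,j)$ with $j\notin\{i,i+1\}$.

**(b) Amplifying queries.** For each parity $\pi$, let $F=\{j\in[J]:j\equiv\pi\}$. Pair $F$ with each set $\{r_i:H_{ki}=1\}$, $k\in[m]$, adding the rows $\{\ell_i:i\not\equiv\pi\}$ when $k=1$. Also pair $F$ with $\{r_1\}\cup\{\ell_i:i\equiv\pi\}$. Finally, pair the column set $[J]$ with the set of all non-output rows.

**(c) Output queries.** Take $(\{\ell_J,o_{1,i}\},\{J+1\})$ for $i\in[m]$. For $e=1,2$, pair the set of all columns with $\{o_e,o_{e,1},\dots,o_{e,m}\}$ and with each $\{o_e,o_{e+1,i}\}$.

**(d) Input query.** Take $(\{\ell_0\},\{1\})$.

**Lemma 5.** *The matrix $\Delta$ answers zero to queries (a)–(c). Moreover, let $w\ge0$ be supported on $\Gamma$. Then $w$ is the only nonnegative matrix with its row sums and its answers to (a)–(d).*

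*Proof.* The first claim follows by substitution, using $Hv+e_1=0$.

Let $w'\ge0$ have the same row sums and answers as $w$. Queries (a), together with the queries in (c) that use all columns, force $w'$ to vanish outside $\Gamma$. Query (d) determines $w'(\ell_0,1)$.

Suppose that $w'(\ell_{j-1},j)$ is determined, where $j\in[J]$. Since $H$ is invertible, queries (b) determine the core entries of column $j$. They then determine $w'(\ell_j,j)$ and $w'(\beta,j)$. The sum of row $\ell_j$ gives $w'(\ell_j,j+1)$, which continues the induction.

Queries (c) now determine column $J+1$, and the row sums determine column $0$. ∎

### 5.2 Turning queries into instrument arms

Let $\omega=1/(m^2J)$, and let $\Delta^+$ and $\Delta^-$ be the positive and negative parts of $\Delta$. Put

$$w_0=\Delta^-+\omega1_\Gamma,\qquad w_1=\Delta^++\omega1_\Gamma.$$

For each query $(R,F)$, append the same *masking row* to both matrices. Its entry is $|\Delta(R,b)|+\omega$ for $b\notin F$, and zero for $b\in F$.

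Each masking row has mass $O(1/m^2)$, and $|\Gamma|=O(mJ)$. Hence $w_0$ and $w_1$ have a common total mass $1+O(1/m)$. We divide both matrices, and $\Delta$, by this total. Each row has the same mass under $w_0$ and $w_1$, and so does each of the columns $1,\dots,J$.

Population $t\in\{0,1\}$ has law $w_t$. A unit shows its row if it takes treatment 1 and its column if it takes treatment 2. In a *baseline arm*, every unit takes treatment 1. Each query $(R,F)$ contributes two more arms.

- In the first, exactly the units of its masking row take treatment 2.
- In the second, the units with row in $R$ take treatment 2. For each $b\notin F$, so does a mass $\{w_{1-t}(R,b)-w_t(R,b)\}_+$ of the masking row in column $b$. All other units take treatment 1.

We call the second arm of query (d) the *input arm*. Let $p^t$ be the resulting table.

**Lemma 6.** *The tables $p^0,p^1$ agree outside the input arm, where they differ by at most $|\lambda|^{-J}$ in total variation. The only law compatible with $p^t$ is $w_t$, even if further outcome levels are allowed. The same uniqueness holds if the input arm is replaced by knowledge of the entry $w_t(\ell_0,1)$.*

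*Proof.* The baseline arm and the first arm of each query do not depend on $t$. Consider the second arm of a query $(R,F)$. For $b\notin F$, the cell $(2,b)$ has probability $\max_tw_t(R,b)$ in both populations. For $b\in F$, it has probability $w_t(R,b)$. By Lemma 5, this depends on $t$ only for query (d), where the difference is $|\Delta(\ell_0,1)|\le|\lambda|^{-J}$. The cells $(1,a)$ do not depend on $t$, except possibly for the cell of the query's masking row, and that cell is determined by the total mass. This proves the first claim.

Let $w'$ be compatible with $p^t$. The baseline arm gives its row sums. In any arm, if the cell $(1,a)$ has the full mass of row $a$, then all units in that row take treatment 1. If the cell has mass zero, they all take treatment 2.

Every row takes treatment 2 in full in some arm other than the input arm, so $w'$ uses no new columns. The first arm of each query determines its masking row, and in particular shows that this row vanishes on $F$. The second arm then gives $w'(R,b)=w_t(R,b)$ for $b\in F$. Lemma 5 yields $w'=w_t$. The input arm was used only to obtain the answer to (d). ∎

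*Proof of Theorem 2 for $K\le3$.* The construction uses $O(m)$ arms, $J+O(m)$ rows and $J+2$ columns. Take $J=\lfloor M/2\rfloor$ and $m=\lfloor c\min(Q,M)\rfloor$ with $c$ small. The hypotheses ensure that $m$ is large and that $J\le2^m$. Spare arms copy the baseline arm, and a spare treatment is never taken. Since $m\asymp q$ and $mJ\asymp N$,

$$|\lambda|^{-J}\le m^{-mJ/3}\le q^{-cN}.$$

Label columns $0$ and $J+1$ by the outcomes $0$ and $1$. Label the rows $o_{3,i}$ in pairs symmetric about $1/2$, leaving at most one unpaired. Give the other rows and columns any unused labels. Then $E_{w_t}A_2=t+O(1/m)$ and $E_{w_t}A_1=\frac12+O(1/m)$.

Lemma 6 now gives parts 1 and 2. Every nonzero cell has probability at least $\omega/2$, which gives part 3. ∎

Section S3 treats $K\ge4$ by spreading the rows and columns over many treatments.

## 6 Stability of the bounds and proof of Theorem 3

The upper bounds follow from (1) and the next result.

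**Proposition 2.** *For every valid categorical table $p$, we have $I_\delta(p)\subseteq I(p)+[-\kappa\delta,\kappa\delta]$, where*

$$\log\kappa\le C\min\{QM\min(K,Q)\log Q,\ KM^K\log M\}.$$

*Proof.* By symmetry it suffices to treat the upper endpoint $u$ of $I(p)$. Suppose that $\max_zd(w,p_z)\le\delta$. Then each arm has a coupling with $P(Y\ne A_X)\le M\delta$.

By linear programming duality, $u$ is the minimum of $\sum_zp_z(f_z)$ subject to

$$\sum_zf_z(x_z,a_{x_z})\ge a_2-a_1\qquad\text{for all }a\in\mathcal Y^K,\ (x_z)\in[K]^Q.$$

The truncation in Lemma 2 preserves feasibility and does not increase the objective. So we may require each $f_z$ to be constant outside a fixed set of at most $Q+1$ treatments.

The restricted program has $L\le Q\{M\min(K,Q+1)+1\}$ variables. Each constraint has $Q$ coefficients equal to one, all others zero, and a right-hand side in $[-1,1]$. Some optimum solves a nonsingular square subsystem, with the remaining variables set to zero. Cramer's rule and Hadamard's inequality give $\|f\|_\infty\le(Q+1)^{L/2}$. Hence

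$$\tau(w)\le\sum_zEf_z(X,A_X)\le u+2QM(Q+1)^{L/2}\delta,$$

where the $z$th expectation uses the coupling for arm $z$. This is the first bound.

For the second, Theorem 1 of Song et al. (2024) states that a law $w'$ is compatible with $p$ if and only if

$$w'(V_1\times\dots\times V_K)\le\sum_xp_z(\{x\}\times V_x)\qquad\text{for all }z\text{ and all }V_1,\dots,V_K\subseteq\mathcal Y.$$

Our $w$ violates each of these inequalities by at most $M\delta$. Together with the simplex constraints, they define $u$ as the value of a linear program with $L'=M^K$ variables and constraint coefficients in $\{0,\pm1\}$. A basic optimal dual solution has at most $L'$ nonzero entries. Each is at most $(L')^{L'/2}$, again by Cramer's rule and Hadamard's inequality. So $\tau(w)\le u+M(L')^{1+L'/2}\delta$. ∎

When $Q$ exceeds $KM$, several copies of the construction in Section 5 can be chained. The following is proved in Section S4.

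**Proposition 3.** *If $2\le K'\le K$ and $C\le K'M\le Q$, there are valid tables that point identify ATEs at least $1/4$ apart and differ in one arm only, by at most*

$$\exp\big\{-c\min(Q,K'M^{K-K'+1})\,K'M\log(K'M)\big\}$$

*in total variation.*

*Proof of Theorem 3.* By (1) and Proposition 2, $n^*\le C\kappa^2\log Q$. This gives all three upper bounds.

For the lower bounds, suppose that two tables point identify ATEs $\tau_0,\tau_1$ at least $1/4$ apart, and differ by $\epsilon$ in one arm. An interval meeting the definition of $n^*$ contains $\tau_1$ with probability at least $0.95$ under one table and at most $0.05$ under the other. The laws of the two samples are at most $n\epsilon$ apart in total variation, so $n^*\ge0.9/\epsilon$.

Part 1 now follows from Theorem 2. Part 2 follows from Proposition 3 with $K'=2$. Part 3 follows from Proposition 3 with $K'$ a large constant. ∎

## 7 Motivating example revisited

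In Section 1.1 the sharp interval $I(p)$ is a single point. However, $I_\delta(p)$ contains the ATEs of both populations as soon as $\delta\ge\epsilon$. A mean direct effect of $6\times10^{-13}$ is therefore enough to widen the bounds to length at least $0.6$.

Theorem 1 shows that this kind of fragility is the only possible obstacle to inference. If a conclusion about the ATE survives a mean direct effect of size $\delta$, then $O(\delta^{-2}\log Q)$ clients per caseworker suffice to establish it. This holds however many treatments are available and however finely the outcome is recorded.

## 8 Conclusion and discussion

IV bounds that tolerate a small direct effect can be learned at a root-$n$ rate that is free of the numbers of treatment and outcome levels. Sharp bounds can require a sample that is exponential in the number of cells. One plug-in procedure attains the optimal order of $\delta_n$ in the first problem and the optimal order of $\log n^*$ in the ranges where Theorem 3 determines it. These results favor reporting the curve $\delta\mapsto I_\delta$ along with its value at zero.

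Theorem 2 is a worst-case statement, and the sharp bounds of a particular table may be much easier to learn. We have also not optimized the constant in Theorem 1, so we claim no numerical improvement over Song et al. (2024) for small tables. Two regimes remain unresolved. We lack matching bounds on $\log n^*$ when $Q\ll\log M$. When $Q\gg KM$ and $K$ grows, our bounds on $\log n^*$ differ by a factor that depends on $K$.

# Supplementary Materials

Sections S1 and S2 prove Lemma 4 and Proposition 1. Section S3 completes the proof of Theorem 2, and Section S4 proves Proposition 3.

## S1 Proof of Lemma 4

**Step 1: nested intervals.** Let $\mathcal J$ be a nested family of intervals within one treatment level, and put $\xi(u)=\sup\{|\nu(J)|:J\in\mathcal J,\ \mu(J)\le u\}$. Then

$$E\xi(u)^2\le Cu/n,\qquad\text{and}\qquad E\xi(u)^4\le Cu^2/n^2\ \text{ if }u\ge1/n.\tag{S1}$$

To see this, we may assume $u\le1$ and pass to the uniform empirical process on $[0,u]$ by the quantile transform. Condition on the binomial number $B$ of observations in $[0,u]$. By the Dvoretzky–Kiefer–Wolfowitz inequality, $n\xi(u)$ is at most $|B-nu|$ plus a variable with conditional second and fourth moments $O(B)$ and $O(B^2)$. This gives (S1).

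Let $u_k=2^k/(\varepsilon^2n)$. Splitting according to $\mu(J)$ gives

$$\sup_{J\in\mathcal J}\Big\{|\nu(J)|-\frac\varepsilon2\mu(J)\Big\}\le\xi(u_0)+\sum_{k\ge1}\big(\xi(u_k)-\varepsilon u_k/4\big)_+.$$

Since $(x-a)_+\le x^4/a^3$ for $x\ge0$ and $a>0$, the $k$th term has mean at most $C2^{-k}/(\varepsilon n)$. Therefore

$$E\sup_{J\in\mathcal J}\Big\{|\nu(J)|-\frac\varepsilon2\mu(J)\Big\}\le\frac C{\varepsilon n}.\tag{S2}$$

**Step 2: one range of heights.** Fix $L\in\{1,\frac12,\frac14,\dots\}$. Let $V_L$ be the supremum of $|\nu(g)|-\varepsilon\mu(g)$ over $g\in\mathcal G(s,h)$ with $L/2<h\le L$. We show that $EV_L\le Cs/(\varepsilon n)$.

Partition $[K]\times[0,1]$ into intervals $I$ of length $L$. Let $\gamma=C_0/(\varepsilon^2n)$, with $C_0$ to be chosen, and define the nonrandom number

$$\Phi=L\sum_I\min\{\mu(I),\gamma\}.$$

For $g\in\mathcal G(s,h)$, put $b_I=|I\cap\{g<h\}|$. Then $b_I\le L$ and $\sum_Ib_I\le s$. The variation of $g$ on $I$ is at most $b_I$. Also $h-g\le b_I$ on $I$, because either $g$ attains $h$ in $I$ or $b_I=L\ge h$. It follows that $h\min\{\mu(I),\gamma\}\le\mu(g1_I)+\gamma b_I$. Summing over $I$ gives

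$$\Phi\le2\mu(g)+2\gamma s.\tag{S3}$$

*Light intervals.* Call $I$ light if $\mu(I)<\gamma$, and let $U$ be the union of the light intervals. Let $\xi_I$ be the supremum of $|\nu|$ over initial segments of $I$. Integration by parts gives

$$|\nu((h-g)1_I)|\le2\xi_Ib_I\le\varepsilon\gamma b_I+L\xi_I^2/(\varepsilon\gamma).$$

Also $h|\nu(U)|\le\varepsilon\gamma+L\nu(U)^2/(\varepsilon\gamma)$. Since $s\ge1$, we obtain

$$|\nu(g1_U)|\le2\varepsilon\gamma s+R_1,\qquad R_1=\frac L{\varepsilon\gamma}\Big(\nu(U)^2+\sum_{I\text{ light}}\xi_I^2\Big).$$

By (S1) and $L\mu(U)\le\Phi$, we have $ER_1\le C\Phi/(\varepsilon\gamma n)$.

*Heavy intervals.* There are at most $\Phi/(L\gamma)$ other intervals. On each of them we use the reflection construction from queueing theory (cf. Kingman, 1962). For either sign, let $\sigma=\pm\nu-\frac\varepsilon2\mu$, and define

$$S(y)=\sigma(I\cap[0,y]),\qquad W(y)=S(y)-\min\{0,\inf_{y'\le y}S(y')\}.$$

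Then $W\ge0$, and $W-S$ is nondecreasing. For fixed $y$, $W(y)$ is the supremum of $\sigma$ over a nested family of intervals, so $EW(y)\le C/(\varepsilon n)$ by (S2).

Let $r$ be the right endpoint of $I$. Since $g\ge0$,

$$\sigma(g1_I)\le\int g\,dW=g(r)W(r)-\int_IWg'\le LW(r)+\int_IW.$$

The right-hand side does not depend on $g$ and has mean at most $CL/(\varepsilon n)$. Let $R_2$ be its sum over both signs and all heavy intervals. Then

$$|\nu(g1_{U^c})|\le\frac\varepsilon2\mu(g)+R_2,\qquad ER_2\le C\Phi/(\varepsilon\gamma n).$$

*Combining the bounds.* Choose $C_0$ so large that $E(R_1+R_2)\le\varepsilon\Phi/4$. By (S3),

$$V_L\le\tfrac52\varepsilon\gamma s+R_1+R_2-\varepsilon\Phi/4.$$

Hence $EV_L\le\frac52\varepsilon\gamma s\le Cs/(\varepsilon n)$.

**Step 3: all heights.** One observation changes $V_L$ by at most $L/n$, so $\operatorname{Var}V_L\le L^2/n$ by the Efron–Stein inequality. Using $x-\eta L/2\le x^2/(2\eta L)$,

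$$V(s,\varepsilon)\le\frac{Cs}{\varepsilon n}+\sum_L\frac{(V_L-EV_L)^2}{2\eta L}.$$

The sum has mean at most $1/(\eta n)$. ∎

## S2 Proof of Proposition 1

For part 1, let every arm of $p^{(0)}$ put mass $1/2$ on each of $(X,Y)=(2,1)$ and $(1,0)$. For $z\in[Q]$, obtain $p^{(z)}$ by changing these masses in arm $z$ to $\frac12+3\delta$ and $\frac12-3\delta$. All these tables are valid, since we may take $A_1=0$ and $A_2=1$.

We have $0\in I(p^{(0)})$, by taking $A_1=A_2$ uniform on $\{0,1\}$. Under $p^{(z)}$, any $w$ with direct effects at most $\delta$ has $EA_2\ge\frac12+2\delta$ from arm $z$, and $EA_1\le\frac12+\delta$ from any other arm. So $0\notin I_\delta(p^{(z)})$. The event $\{0\notin\hat I\}$ thus has probability at most $\alpha$ under $p^{(0)}$ and at least $1-\alpha$ under each $p^{(z)}$.

For part 2, use the same tables with the cell $(2,1)$ replaced by $(1,1)$. Then $p^{(0)}$ is valid. Also $I_\delta(p^{(z)})=\emptyset$, because $EA_1$ cannot be within $\delta$ of both $\frac12$ and $\frac12+3\delta$. So the rejection event satisfies the same probability bounds.

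In both cases, the uniform mixture of the $Q$ alternative sample laws has chi-squared divergence $\chi^2=\{(1+36\delta^2)^n-1\}/Q$ from the null sample law. The Cauchy–Schwarz inequality gives $(1-2\alpha)^2\le\alpha\chi^2$. Therefore

$$36n\delta^2\ge\log\{Q/(4\alpha)\}\ge\tfrac13\log(Q/\alpha).\qquad∎$$

## S3 Proof of Theorem 2 for $K\ge4$

**Parameters.** Put

$$k=\min(\lfloor K/2\rfloor-1,\lfloor Q/8\rfloor),\quad M'=k(M-1),\quad J=\lfloor M'/2\rfloor,\quad m=\lfloor c\min(Q,M')\rfloor.$$

Then $m\asymp q$ and $mJ\asymp N$. Since $M'\le QM$, the hypotheses give $J\le2^m$.

Use the construction of Section 5 with one change: before normalizing, add mass $2$ at position $(r_1,1)$ in both matrices. Lemma 6 is unaffected. Columns $0$ and $J+1$ now have total mass below $1/2$, and the mass of column $J+1$ differs between the populations by $\frac13+O(1/m)$.

**Encoding.** Choose disjoint sets $\mathcal K_1\ni1$ and $\mathcal K_2$ of $k$ treatments each, avoiding treatments 2 and 3.

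- Give each row a distinct code $(x,y)$ with $x\in\mathcal K_1$ and $y\ne0$.
- Give columns $1,\dots,J$ distinct codes $(x,y)$ with $x\in\mathcal K_2$ and $y\ne0$, taking $y=1$ for column 1.
- Let columns $0$ and $J+1$ share one further such code, denoted $\star$.

There are $M'$ codes of each kind, which is enough when $c$ is small. A unit has $A_x=y$ for each of its two codes $(x,y)$. It has $A_2=1$ if its column is $J+1$, and $A_3=1$ if its column is $0$. All its other potential outcomes are zero.

In each original arm, a unit that showed its row now takes the treatment of its row code. A unit that showed a column in $[J]$ takes the treatment of its column code. A unit that showed column $J+1$ or column $0$ takes treatment 2 or 3, respectively.

**Additional arms.** Add the following $2k+4$ arms.

1. For each $x\in\mathcal K_1\cup\mathcal K_2$, every unit takes $x$.
2. Every unit takes the treatment of its column code.
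3. For each $x\in\{2,3\}$, units with code $\star$ show that code, and all others take $x$.
4. Half the population takes treatment 2 and half takes treatment 3, all with outcome zero. This is possible because columns $0$ and $J+1$ each have mass at most $1/2$.

None of these arms depends on $t$, since the masses of the rows and of columns $1,\dots,J$ do not. The total number of arms is at most $Q$, and spare arms copy the baseline arm. Every nonzero cell has probability at least $\omega/4\ge(QKM)^{-2}$. This gives parts 2 and 3 of the theorem.

**Identification.** Let $w'$ be compatible with the new table. By the arms in item 1, the expected number of nonzero coordinates is one in each of $\mathcal K_1$ and $\mathcal K_2$. By the baseline arm and item 2, almost every unit has a row code in $\mathcal K_1$ and a column code in $\mathcal K_2$. These are therefore its only nonzero coordinates in the two sets.

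By item 3, $A_2=A_3=0$ unless the column code is $\star$. By item 4, at most one of $A_2,A_3$ is nonzero. Assign a unit with code $\star$ to column $J+1$ if $A_2=1$, to column $0$ if $A_3=1$, and to an extra column otherwise.

The original arms show neither a zero outcome nor the code $\star$. In them, a unit can therefore show only its own row or its own column. So the law of row and column under $w'$ is compatible with the binary-treatment table, and it equals $w_t$ by Lemma 6.

Consequently $E_{w'}A_2$ is the mass of column $J+1$ under $w_t$. The mean $E_{w'}A_1$ is identified by item 1 and does not depend on $t$. This proves part 1, with $\tau_1-\tau_0=\frac13+O(1/m)$. ∎

## S4 Proof of Proposition 3

Start from the construction of Theorem 2 with $K'$ treatments and $Q_0=K'M$ arms. It has $J\log|\lambda|\ge cQ_0^2\log Q_0$, and its ATEs differ by at least $\frac13-O(1/m)$. If $Q<2Q_0$, this already proves the claim.

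Otherwise, write $o=o_{3,1}$ and put

$$\rho=|\Delta(\ell_0,1)/\Delta(o,J+1)|\le|\lambda|^{-J}.$$

**Blocks.** Choose a product set of outcome vectors for some of the other $K-K'$ treatments, which we call *index treatments*. Choose it so that its size $B$ lies between one half of $\min\{Q/(2Q_0),M^{K-K'}\}$ and that minimum, and so that every factor has at least two elements. List its elements as $c_1,\dots,c_B$, with consecutive elements differing in one coordinate.

Block $i$ consists of the units with index vector $c_i$. It has mass $\pi_i\propto\rho^{B-i}$. It carries a copy of $w_0$ in one population and of $w_1$ in the other, in an order chosen below.

In blocks with $B-i$ odd, interchange the labels of rows $o$ and $\ell_0$, and interchange the cells that display columns $1$ and $J+1$. For $K'\le3$, the second change swaps two outcome levels. For $K'\ge4$, it swaps treatment 2 with the treatment that codes column 1. As a result:

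- row $o$ of block $i$ and row $\ell_0$ of block $i+1$ have the same label;
- column $J+1$ of block $i$ and column $1$ of block $i+1$ are displayed by the same cell;
- column $0$ is displayed by the same cell in all blocks.

**Arms.** We use three kinds of arms.

1. For each index treatment, every unit takes that treatment.
2. For each block $i$, include all the original arms, omitting the input arm unless $i=1$. Units outside block $i$ take an index treatment at which they differ from $c_i$.
3. For each $i<B$, include a *linking arm*. Row $o$ of block $i$ and row $\ell_0$ of block $i+1$ show their columns. The other units of these two blocks show their rows. Every remaining unit takes an index treatment at which it differs from both $c_i$ and $c_{i+1}$. Such a treatment exists because $\{c_i,c_{i+1}\}$ is a product set.

The choice of index treatment depends only on the arm and the unit's block. There are at most $2BQ_0\le Q$ arms, and spare arms copy a baseline arm.

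Write $w^{(i)}$ for the law within block $i$. The $i$th linking arm depends on the population only through

$$\pi_iw^{(i)}(o,J+1)+\pi_{i+1}w^{(i+1)}(\ell_0,1).\tag{S4}$$

Since $\pi_i=\rho\pi_{i+1}$, the two terms change by equal absolute amounts between the populations. Working down from block $B$, order $w_0$ and $w_1$ in each block so that these changes cancel. The tables then differ only in the input arm of block 1, and by at most $|\lambda|^{-JB}$. This is the stated bound.

**Identification.** Consider any compatible law. The arms in item 1 confine the index vector to $\{c_1,\dots,c_B\}$. In an arm of block $i$, a unit with index $c_i$ cannot take an index treatment, because the corresponding cells have probability zero. So index $c_i$ has mass at most $\pi_i$. The $\pi_i$ sum to one, so equality holds for every $i$.

It follows that in each arm of items 2 and 3, the units taking non-index treatments are exactly those of the intended blocks. The law within each block is therefore compatible with the original arms other than the input arm. In particular, its row masses are known. Hence the $i$th linking arm determines (S4), as in the proof of Lemma 6.

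The input arm identifies $w^{(1)}$. If $w^{(i)}$ is identified, then (S4) gives $w^{(i+1)}(\ell_0,1)$, and the last claim of Lemma 6 identifies $w^{(i+1)}$. For $K'\ge4$, rows and columns are recovered as in Section S3. So the ATE is point identified.

Finally, block $B$ has mass at least $1-\rho$. The two ATEs therefore differ by at least $\frac13-O(1/m)\ge\frac14$. ∎
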